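\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Chainlink Polytopes and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kantarc\i{} O\u{g}uz, \"Ozel and Ravichandran proved that complementary sections
of a chainlink polytope are Ehrhart-equivalent. We give a short proof that works
directly from the defining inequalities. After a reflection, the two sections lie
in a common simplex, and their inclusion--exclusion expansions agree term by term.
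The same argument gives a closed formula for the lattice point counts and shows
that the two sections are unimodularly equidecomposable.
\end{abstract}

\maketitle

\section{Introduction}

A chainlink polytope is a box cut down by one inequality for each pair of
cyclically adjacent coordinates. Fix positive integers $\bar a=(a_1,\ldots,a_s)$
with sum $n$ and an integer $l\ge 0$, and read all indices modulo $s$. Following
Kantarc\i{} O\u{g}uz, \"Ozel and Ravichandran \cite{KOR}, the \emph{chainlink
polytope} is
\[
\CL(\bar a,l)=\{x\in\R^s \mid 0\le x_i\le a_i \text{ and }
x_i-x_{i+1}\le a_i-l \text{ for all } i\in[s]\},
\]
and its \emph{sections} are
\[
\CL^t(\bar a,l)=\CL(\bar a,l)\cap H_t,\qquad
H_t=\{x\in\R^s\mid x_1+\cdots+x_s=t\}.
\]
We write $\#X$ for the number of points of $\Z^s$ in $X$. For $X\subseteq H_t$ we
write $|X|$ for the $(s-1)$-dimensional volume, normalized in the same way for all
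$t$. Our aim is a simple proof of the main theorem of \cite{KOR}.

\begin{thm}[\cite{KOR}]\label{thm:main}
Suppose that $2l\le\min_i a_i$. For every real number $t$ and every positive
integer $k$,
\[
\#\,k\,\CL^t(\bar a,l)=\#\,k\,\CL^{n-t}(\bar a,l)
\qquad\text{and}\qquad
|\CL^t(\bar a,l)|=|\CL^{n-t}(\bar a,l)|.
\]
In particular, for rational $t$ the two sections have the same Ehrhart
quasi-polynomial.
\end{thm}

In general no single unimodular map accounts for this. For $\bar a=(6,4,5)$ and
$l=2$, the sections at $t=4$ and $t=11$ are pentagons whose edges have lattice
lengths $2,1,2,\frac12,\frac72$ and $3,1,\frac32,\frac12,3$. Figure~\ref{fig:corners}
shows what they do have in common. Each is a triangle with two corners removed,
and the removed corners are congruent. Our proof compares the removed parts in
every dimension, using inclusion--exclusion to account for their overlaps.

\begin{figure}[ht]
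\centering
\begin{tikzpicture}[x={(1cm,0cm)},y={(0.5cm,0.866cm)}]
\fill[red!30] (0,0)--(0,2)--(1,0)--cycle;
\fill[blue!30] (4,0)--(3,0)--(3.5,0.5)--cycle;
\foreach \j in {0,...,3}{
  \draw[gray] (0,\j)--({4-\j},\j);
  \draw[gray] (\j,0)--(\j,{4-\j});
  \draw[gray] ({4-\j},0)--(0,{4-\j});}
\draw[very thick] (0,4)--(0,2)--(1,0)--(3,0)--(3.5,0.5)--cycle;
\node[above] at (0,4) {\small $(4,0,0)$};
\node[below] at (0,0) {\small $(0,4,0)$};
\node[below] at (4,0) {\small $(0,0,4)$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[x={(1cm,0cm)},y={(0.5cm,0.866cm)}]
\fill[red!30] (0,0)--(2,0)--(0,1)--cycle;
\fill[blue!30] (4,0)--(3,1)--(3.5,0)--cycle;
\foreach \j in {0,...,3}{
  \draw[gray] (0,\j)--({4-\j},\j);
  \draw[gray] (\j,0)--(\j,{4-\j});
  \draw[gray] ({4-\j},0)--(0,{4-\j});}
\draw[very thick] (0,4)--(0,1)--(2,0)--(3.5,0)--(3,1)--cycle;
\node[above] at (0,4) {\small $(4,0,0)$};
\node[below] at (0,0) {\small $(0,4,0)$};
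\node[below] at (4,0) {\small $(0,0,4)$};
\end{tikzpicture}
\caption{The pentagons $\CL^4(\bar a,2)$ (left) and $\bar a-\CL^{11}(\bar a,2)$
(right) for $\bar a=(6,4,5)$. Corresponding shaded corners differ by an exchange
of two coordinates.}
\label{fig:corners}
\end{figure}

\section{Background}

Theorem~\ref{thm:main} grew out of a question about posets. Take $s$ chains with
$a_1,\ldots,a_s\ge2$ elements, and place the top of each chain above the bottom of
the cyclically next one. The result is a \emph{circular fence poset}, and its
lower ideals of size $t$ correspond to the lattice points of $\CL^t(\bar a,1)$.
Kantarc\i{} O\u{g}uz and Ravichandran \cite{KR} proved by induction that a
circular fence poset on $n$ elements has as many ideals of size $t$ as of size
$n-t$. Elizalde and Sagan \cite{ES} then found a bijection. In matrix language
this symmetry is the palindromicity of traces in the $q$-deformed modular group,
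proved by Leclere and Morier-Genoud \cite{LM} and again by Ren and Yanagawa
\cite{RY}. These results give the lattice point identity in
Theorem~\ref{thm:main} for $l=k=1$.

The only earlier proof of the full theorem that we know is the one in \cite{KOR}.
It encodes the lattice points of each dilate as ideals of a \emph{chainlink
poset}. Using the rank matrices of \cite{KO}, it writes their generating function
as the trace of a product of $2\times2$ matrices built from Gaussian binomial
coefficients. It then checks that several traces and determinants are
palindromic, and reduces to these cases by three Cayley--Hamilton recurrences.
The proof below uses no posets, matrices, generating functions or induction.

Two of its ingredients are borrowed. The first is to restate the symmetry as
invariance under reversing the direction of the cycle, as is done in \cite{ES,LM}.
The second is inclusion--exclusion over violated upper bounds, which is the
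classical way to count compositions with bounded parts and to measure slices of a
box. Inclusion--exclusion also appears in \cite[Section 6]{KOR}, where the volume
of the whole chainlink polytope is found by removing pieces from the box
$\prod_i[0,a_i]$. Here we start from a simplex instead, and we treat the two upper
bounds on $x_i$ as a single constraint. This is what makes the terms match.

\section{Symmetry of Complementary Sections}\label{sec:proof}

Assume that $2l\le\min_i a_i$ and fix $t\in\R$. Write $u_+=\max(u,0)$, and let
\[
\Delta=\{x\in H_t\mid x_i\ge0\text{ for all }i\}.
\]

\begin{defn}
For a sign $\varepsilon=\pm1$ and a subset $S\subseteq[s]$, put
\begin{align*}
P^\varepsilon&=\{x\in\Delta\mid x_i\le a_i-(l-x_{i+\varepsilon})_+
 \text{ for all } i\in[s]\},\\
V_S^\varepsilon&=\{x\in\Delta\mid x_i> a_i-(l-x_{i+\varepsilon})_+
 \text{ for all } i\in S\}.
\end{align*}
\end{defn}

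The $i$th constraint of $P^\varepsilon$ says that $x_i\le a_i$ and
$x_i-x_{i+\varepsilon}\le a_i-l$. The substitution $x\mapsto\bar a-x$ preserves
the conditions $0\le x_i\le a_i$, and it turns $x_{i-1}-x_i\le a_{i-1}-l$ into
$x_i-x_{i-1}\le a_i-l$. Hence
\begin{equation}\label{eq:reflect}
P^+=\CL^t(\bar a,l),\qquad P^-=\bar a-\CL^{n-t}(\bar a,l).
\end{equation}
Let $G$ be the group of maps $H_t\to H_t$ that permute the coordinates and then
add an integer vector with coordinate sum zero.

\begin{lemma}\label{lem:match}
For every $S\subseteq[s]$, some element of $G$ maps $V_S^+$ onto $V_S^-$.
\end{lemma}

\begin{proof}
Every $x\in V_S^\varepsilon$ satisfies
\begin{equation}\label{eq:large}
x_i>a_i-l\ge l,\quad\text{and hence}\quad (l-x_i)_+=0,\qquad\text{for all } i\in S.
\end{equation}
Put $z_i=x_i-a_i$ for $i\in S$ and $z_i=x_i$ for $i\notin S$. By
\eqref{eq:large}, the points of $V_S^\varepsilon$ satisfy
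\begin{equation}\label{eq:system}
\begin{cases}
z_i\ge0 & \text{if } i\notin S,\\
z_i>0 & \text{if } i\in S \text{ and } i+\varepsilon\in S,\\
z_i>-(l-z_{i+\varepsilon})_+ & \text{if } i\in S \text{ and } i+\varepsilon\notin S.
\end{cases}
\end{equation}
Conversely, \eqref{eq:system} also implies \eqref{eq:large}, and therefore gives
back the inequalities defining $V_S^\varepsilon$. So $V_S^\varepsilon$ is exactly
the subset of $H_t$ described by \eqref{eq:system}.

Let $r=r(S)$ be the number of pairs $(i,i+\varepsilon)$ with $i\in S$ and
$i+\varepsilon\notin S$. These pairs are disjoint. Their number is the same for
both signs, because a walk once around the cycle leaves $S$ as often as it enters
$S$. Thus, for either sign, \eqref{eq:system} splits the $z$-coordinates into
\begin{itemize}
\item $r$ pairs $(u,v)$, each subject to $v\ge0$ and $u>-(l-v)_+$;
\item $\operatorname{card}(S)-r$ single coordinates, each required to be positive;
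\item $s-\operatorname{card}(S)-r$ single coordinates, each required to be
non-negative.
\end{itemize}
A permutation of the $z$-coordinates therefore carries one system to the other.
Since $x-z$ is an integer vector depending only on $S$, this permutation, written
in the $x$-coordinates, belongs to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu(X)$ denote either the volume $|X|$ or the number $\#\,kX$ of points of
$\frac1k\Z^s$ in $X$. In both cases $\mu$ is a $G$-invariant measure on $H_t$ that
is finite on $\Delta$. Inclusion--exclusion and Lemma~\ref{lem:match} give
\begin{equation}\label{eq:ie}
\mu(P^+)=\sum_{S\subseteq[s]}(-1)^{\operatorname{card}(S)}\mu(V_S^+)
=\sum_{S\subseteq[s]}(-1)^{\operatorname{card}(S)}\mu(V_S^-)=\mu(P^-).
\end{equation}
The reflection $x\mapsto\bar a-x$ preserves both volume and $\frac1k\Z^s$, so the
theorem follows from \eqref{eq:reflect}.
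\end{proof}

\begin{example}
Let $\bar a=(6,4,5)$, $l=2$ and $t=4$. Besides $V_\varnothing^\pm=\Delta$, the
only non-empty terms are $V_{\{2\}}^\pm$ and $V_{\{3\}}^\pm$, the shaded corners
in Figure~\ref{fig:corners}. The first two are matched by exchanging $x_1$ and
$x_3$, and the last two by exchanging $x_1$ and $x_2$. Each pentagon has
$15-2-1=12$ lattice points.
\end{example}

\section{Further Properties of the Sections}

The proof of Theorem~\ref{thm:main} is now complete. We record two more
consequences of the same argument, still assuming $2l\le\min_i a_i$. The first is
a formula for the lattice point counts.

\begin{prop}
Let $\gamma=q^{-l}(1-q+q^2-\cdots+q^{2l})$, and let $r(S)$ be the number of
$i\in S$ with $i+1\notin S$. Then
\[
\sum_{t=0}^n\#\CL^t(\bar a,l)\,q^t
=\frac1{(1-q)^s}\sum_{S\subseteq[s]}\gamma^{r(S)}\prod_{i\in S}\bigl(-q^{a_i+1}\bigr).
\]
\end{prop}

\begin{proof}
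Count the integer solutions of \eqref{eq:system} with weight
$q^{z_1+\cdots+z_s}$. A single non-negative coordinate contributes $1/(1-q)$, a
single positive coordinate contributes $q/(1-q)$, and a pair contributes
\[
\frac q{1-q}\sum_{v\ge0}q^{\,v-(l-v)_+}
=\frac q{1-q}\left(\sum_{v=0}^{l-1}q^{2v-l}+\frac{q^l}{1-q}\right)
=\frac{q\gamma}{(1-q)^2}.
\]
Returning from $z$ to $x$ multiplies the weight by $\prod_{i\in S}q^{a_i}$. Now
apply the first equality of \eqref{eq:ie}, with $\mu=\#$, to each coefficient.
\end{proof}

Two rational polytopes in $\R^s$ are \emph{unimodularly equidecomposable} if they
have finite partitions into relatively open rational simplices such that
corresponding pieces are related by maps in $\mathrm{GL}_s(\Z)\ltimes\Z^s$. Haase
and McAllister \cite{HM} asked whether Ehrhart-equivalence implies this property,
and chainlink sections were proposed in \cite{KOR} as a test family. The
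implication fails for general rational polytopes, by work of Turner and Wu
\cite{TW}. A recent preprint of Liu, Tang and Tao \cite{LTT} proves it for lattice
polytopes. Chainlink sections need not be lattice polytopes, as
Figure~\ref{fig:corners} shows, but \eqref{eq:ie} settles the question for them.

\begin{prop}\label{prop:equi}
For rational $t$, the sections $\CL^t(\bar a,l)$ and $\CL^{n-t}(\bar a,l)$ are
unimodularly equidecomposable.
\end{prop}

\begin{proof}
The hyperplanes $x_i=m$ and $x_i-x_j=m$, for $m\in\Z$ and $i\ne j$, partition
$H_t$ into relatively open rational polytopes of various dimensions, which we call
cells. The group $G$ permutes the cells, and each of $\Delta$, $P^+$ and $P^-$ is
a finite union of cells.

Fix a $G$-orbit of cells, and let $\mu(X)$ be the number of cells in this orbit
whose barycenter lies in $X$. This measure is $G$-invariant and finite on
$\Delta$, so \eqref{eq:ie} applies to it. Thus $P^+$ and $P^-$ contain equally many
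cells from each orbit, and we can pair the cells $C$ of $P^+$ bijectively with
cells $g_C(C)$ of $P^-$, where $g_C\in G$. Partition each $C$ into relatively open
rational simplices, and apply $x\mapsto\bar a-g_C(x)$ to them. By
\eqref{eq:reflect}, the images partition $\CL^{n-t}(\bar a,l)$.
\end{proof}

\section{Remarks and further work}

\begin{itemize}
\item \textbf{The bound on $l$:} The hypothesis $2l\le\min_i a_i$ enters only
through \eqref{eq:large}. It guarantees that a coordinate which violates its own
upper bound is too large to affect the upper bound of its neighbor. For integer
points, $x_i>a_i-l$ already forces $x_i\ge l$ when $a_i\ge2l-1$. The same proof,
restricted to integer points, therefore gives
$\#\CL^t(\bar a,l)=\#\CL^{n-t}(\bar a,l)$ whenever $2l-1\le\min_i a_i$. One cannot
replace $2l-1$ by $2l-2$: as observed in \cite{KOR}, for $\bar a=(6,4,5)$ and
$l=3$ the sections at $t=7$ and $t=8$ have $9$ and $10$ lattice points.

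\item \textbf{An explicit bijection:} The pairing of cells in
Proposition~\ref{prop:equi} is obtained by counting. Can it be given by a simple
rule that extends the bijection of Elizalde and Sagan \cite{ES} from the lattice
points of $\CL(\bar a,1)$ to all points of $\CL(\bar a,l)$?
\end{itemize}

\end{document}
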